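# A short proof of the Hong–Yuan theorems on exterior maximal graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hong and Yuan determined the behaviour at infinity of solutions of the maximal surface equation on exterior domains, and solved the exterior Dirichlet problem. We give a short proof of both theorems. One energy inequality shows that a solution is asymptotic to a spacelike plane and gives a rate of decay. One quadratic change of unknown then gives the full expansion in all dimensions at once. The only analytic results we quote are the solvability of the Dirichlet problem on bounded domains and textbook estimates for uniformly elliptic equations. We also correct one coefficient in the planar expansion.

## 1. Introduction

Let $n\ge2$ and $V(\xi)=\xi/\sqrt{1-|\xi|^2}$. A *solution* in an open set $\Omega\subset\mathbb R^n$ is a $C^2$ function $u$ with
$$|Du|<1,\qquad \operatorname{div}V(Du)=0 .$$
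Solutions are smooth. We do not assume that $\sup|Du|<1$; proving this near infinity is the main difficulty.

Write $h=O_\infty(|x|^m)$ if $|D^kh|=O(|x|^{m-k})$ as $|x|\to\infty$ for every $k\ge0$. Put $\sigma_2=2\pi$, and $\sigma_n=(n-2)|S^{n-1}|$ for $n\ge3$. The *residue* of a solution defined outside a compact set is
$$\operatorname{Res}[u]=\frac1{\sigma_n}\int_{\partial B_r}V(Du)\cdot\frac{x}{|x|},$$
which is independent of $r$ for large $r$. For $|a|<1$ put
$$\rho(x)=\sqrt{|x|^2-(a\cdot x)^2},\qquad \gamma=(1-|a|^2)^{-1/2}.$$

**Theorem 1.** *Let $A$ be compact and let $u$ be a solution in $\mathbb R^n\setminus A$. There are $a\in\mathbb R^n$ with $|a|<1$ and $c\in\mathbb R$ such that, with $d=(1-|a|^2)\operatorname{Res}[u]$,*
$$u=a\cdot x+c+d\log\rho-d^2\,\frac{(a\cdot x)\log|x|}{\rho^2}+O_\infty(|x|^{-1})\qquad(n=2),\tag{1}$$
$$u=a\cdot x+c-d\,\rho^{2-n}+O_\infty(|x|^{1-n})\qquad(n\ge3).\tag{2}$$

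A function $f$ on $\Omega$ is *spacelike* if $|f(x)-f(y)|<|x-y|$ whenever $x\neq y$ and $[x,y]\subset\Omega$. It *has boundary values* $g$ if, for each $x_0\in\partial\Omega$, it tends to $g(x_0)$ along every open segment in $\Omega$ that ends at $x_0$.

**Theorem 2.** *Let $A$ be compact and nonempty. Let $g:\partial A\to\mathbb R$ be bounded, and suppose that some spacelike function on $\mathbb R^n\setminus A$ has boundary values $g$. Let $|a|<1$, and fix $d\in\mathbb R$ if $n=2$, or $c\in\mathbb R$ if $n\ge3$. Then there is exactly one solution $u$ in $\mathbb R^n\setminus A$ with boundary values $g$ such that, at infinity,*
$$u=a\cdot x+d\log\rho+O(1)\quad(n=2),\qquad u=a\cdot x+c+o(1)\quad(n\ge3).$$

These are Theorems 1.1 and 1.2 of Hong and Yuan [HY], with the residue normalized as in their Section 6, and with one correction. In the arXiv version of [HY], the coefficient $-d^2$ in (1) is printed as $|a|\sqrt{1-|a|^2}\operatorname{Res}[u]$. That cannot be right. Replacing $u$ by $-u$ reverses the signs of $a$ and $\operatorname{Res}[u]$, so the printed term is unchanged, whereas it must change sign. All other terms, and the remainders, are as in [HY].

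### Previous work

Calabi [Ca] for $n\le4$, and Cheng and Yau [CY] for all $n$, proved that entire solutions are affine. Bartnik and Simon [BS] solved the Dirichlet problem on bounded domains, and Ecker [E] studied isolated singularities.

To my knowledge, [HY] contains the only previous proof of Theorems 1 and 2 in all dimensions. Lai's recent paper [L] takes the expansion from there. In the plane, gradient bounds can also be obtained from parabolicity (compare [L, §3]), but that method is special to $n=2$.

The proof in [HY] has three stages.

1. A four-case blow-down analysis finds the asymptotic plane. It uses Ecker's results on singular area maximizing hypersurfaces and Bartnik's Bernstein theorem for variational solutions.
2. The Cheng–Yau curvature estimate, in Schoen's form, gives uniform ellipticity.
3. Harnack and barrier arguments and a Kelvin transform give the expansion for $a=0$. It is then carried through a Lorentz boost by iterated inversion. The cases $n=2$ and $n\ge3$ are treated separately.

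### What is new

The contribution of this paper is the proof, together with the corrected coefficient. There are two main new steps.

* **An energy inequality.** After the hole is filled, $\psi=u-a\cdot x$ satisfies $\int_{B_r}|D\psi|^2\le C\operatorname{osc}_{B_r}\psi$ for some $|a|<1$ (Proposition 7). This replaces the case analysis and singularity theory of stage 1, and the Harnack and barrier arguments of stage 3.
* **A change of unknown.** Passing to $\psi+\gamma^2\psi\,(a\cdot D\psi)$ removes the quadratic terms of the equation. A single Newtonian potential estimate then replaces the rest of stage 3.

No curvature estimate is needed. A first-order estimate, proved in Lemma 4, suffices. It also yields the Calabi–Cheng–Yau theorem, which we therefore do not assume.

Several ideas are borrowed. Extending $u$ across the hole, and touching it by a limit of solutions on large balls, come from [HY]; compare [CL]. Lemma 3 is the light-ray argument of [BS]. Lemma 4 is a local form of the gradient estimate for the Lorentzian distance in [CY]. Testing with truncations is standard for equations with $L^1$ data [BG]. The existence proof in Theorem 2 uses the barriers of [HY] and a max–min gluing like that in [H].

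## 2. Tools

We quote two results.

**(E) Existence** [BS, Proposition 1.1 and §4]. *If $\Omega$ is bounded and open, $g$ is bounded, and some spacelike function on $\Omega$ has boundary values $g$, then some solution in $\Omega$ has boundary values $g$.* No regularity of $\partial\Omega$ is required. If $\Omega$ is disconnected, the result is applied to each component.

**(R) Interior estimates.** *If $u$ is a solution in $B_r(x)$ with $|Du|\le\kappa<1$, then for all $a\in\mathbb R^n$ and $k\ge0$,*
$$r^k\,|D^k(Du-a)(x)|\le C(n,k,\kappa)\Big(r^{-n}\int_{B_r(x)}|Du-a|^2\Big)^{1/2}.$$
Indeed, each component $h$ of $Du-a$ solves the uniformly elliptic equation $\operatorname{div}(DV(Du)Dh)=0$. After scaling to $r=1$, the De Giorgi–Nash and Schauder estimates bound all interior derivatives of the coefficients. Then (R) is the linear interior estimate [GT, Chapters 6 and 8].

Since $DV\ge I$, we have
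$$(V(\xi)-V(\xi'))\cdot(\xi-\xi')\ge|\xi-\xi'|^2.\tag{3}$$
This gives the **comparison principle**: *if solutions $u,u'$ in a bounded open set $\Omega$ have boundary values $g\le g'$, then $u\le u'$.* To see this, follow the segment to a nearest boundary point to get $u-u'\le2\operatorname{dist}(\cdot,\partial\Omega)$. Thus $(u-u'-\varepsilon)_+$ has compact support for $\varepsilon>0$. Testing both equations with it and using (3) shows that it vanishes.

Finally, let
$$b_\lambda(r)=\int_0^r\frac{\lambda\,dt}{\sqrt{t^{2n-2}+\lambda^2}}.$$
The *catenoid* $b_\lambda(|x|)$ is a solution in $\mathbb R^n\setminus\{0\}$, because $V$ of its gradient is $\lambda x/|x|^n$. For $r>0$ we have $|b_\lambda(r)|<r$, and $b_\lambda(r)\to r$ as $\lambda\to\infty$.

## 3. Limits and gradient bounds

**Lemma 3.** *Let $w_j$ be solutions in $\Omega\cap B_j$ that converge to $w$ locally uniformly in $\Omega$. Then either $w$ is a solution, or there is a line $\ell$ such that $w$ is affine with slope $\pm1$ on a whole component of $\ell\cap\Omega$.*

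*Proof.* Suppose that $w$ is spacelike. On any ball $B\Subset\Omega$, (E) gives a solution $w'$ with the same boundary values as $w$. By comparison, $\sup_B|w_j-w'|\le\max_{\partial B}|w_j-w|\to0$. So $w=w'$ in $B$, and $w$ is a solution.

Otherwise, since $w$ is 1-Lipschitz on segments, it increases at unit speed along some open segment with unit direction $e$. Let $x$ lie on this segment, and let $\overline{B_r(x)}\subset\Omega$.

If $\max_{\partial B_r(x)}w<w(x)+r$, then $\max_{\partial B_r(x)}w<w(x)+b_\lambda(r)$ for some $\lambda$. Comparison in $B_r(x)\setminus\{x\}$ gives $w_j\le w_j(x)+b_\lambda(|\cdot-x|)$ for large $j$. Hence $w(x+te)\le w(x)+b_\lambda(t)<w(x)+t$ for small $t>0$, which is false.

So $w(x+re')=w(x)+r$ for some unit vector $e'$. For small $t>0$,
$$r+t=w(x+re')-w(x-te)\le|re'+te|,$$
which forces $e'=e$. Thus the segment extends to $x+re$. The same argument for $-w$ extends it to $x-re$. A maximal such segment therefore has no endpoint in $\Omega$. ∎

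The next lemma compares the slope of a chord with the slope of the graph at an endpoint. Given a solution $w$, write
$$z_p(y)=|y-p|^2-(w(y)-w(p))^2.$$

**Lemma 4.** *Let $w$ be a solution near a closed ball $\overline B$. Let $x$ and $p=x+se$ lie in $B$, where $s>0$ and $|e|=1$, and put $q=(w(p)-w(x))/s$. If $z_p\ge2z_p(x)$ on $\partial B$, then*
$$|q-e\cdot Dw(x)|\le C_n\sqrt{1-q^2}\,\sqrt{1-|Dw(x)|^2},\qquad C_n=2n\,4^n.\tag{4}$$

*Proof.* We work on the graph of $w$, with the Riemannian metric induced by $\langle\cdot,\cdot\rangle=|dy|^2-dt^2$. In this proof $\nabla$ and $\Delta$ refer to that metric. Put
$$X=(y-p,\,w(y)-w(p)),\qquad \nu=\frac{(Dw,1)}{\sqrt{1-|Dw|^2}},\qquad \phi=\langle X,\nu\rangle .$$
Then $z:=z_p=\langle X,X\rangle\ge0$ on $\overline B$, and (4) says that $|\phi(x)|\le C_n\sqrt{z(x)}$. By scaling, assume $z(x)=1$.

The shape operator $S=d\nu$ is symmetric and trace free. The tangential part of $X$ is $T=X+\phi\nu$. It satisfies $|T|^2=z+\phi^2$ and $\nabla T=I+\phi S$. The Codazzi equation gives $\operatorname{div}S=0$. Hence
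$$\nabla z=2T,\qquad\Delta z=2n,\qquad\nabla\phi=ST,\qquad\Delta\phi=|S|^2\phi .$$

Let $\eta=2-z$ and $G=\eta_+^{2n}|\phi|$, so that $G=0$ on $\partial B$. We may assume $\phi(x)\neq0$. Then $G$ has a positive maximum at a point of $B$.

Suppose that $\phi^2\ge2n^2$ at this point. Since $z<2$ there and $S$ is trace free,
$$|\nabla\phi|^2\le\frac{n-1}{n}|S|^2|T|^2\le\frac{n-1}{n}\Big(1+\frac1{n^2}\Big)|S|^2\phi^2\le\frac n{n+1}|S|^2\phi^2 .$$
Therefore $\Delta\log|\phi|\ge\frac1n|\nabla\log|\phi||^2$. At the maximum, $\nabla\log|\phi|=4nT/\eta$, and so
$$0\ge\Delta\log G\ge\frac{16n|T|^2}{\eta^2}-\frac{4n^2}{\eta}-\frac{8n|T|^2}{\eta^2}=\frac{4n}{\eta^2}\big(2|T|^2-n\eta\big).$$
As $\eta\le2$, this gives $\phi^2\le|T|^2\le n$, a contradiction.

Thus $|\phi|<2n$ at the maximum point, and $|\phi(x)|=G(x)\le 2n\,4^n$. ∎

**Corollary 5.**

(a) *Every solution $w$ in $\mathbb R^n$ is affine.*

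(b) *If $w$ is a solution outside a compact set and $w=a\cdot x+o(|x|)$ with $|a|<1$, then $\limsup_{|x|\to\infty}|Dw|<1$.*

*Proof.* (a) Fix $p$ and let $\delta=1-\max_{\overline{B_1(p)}}|Dw|>0$. For $|y-p|\ge1$ we have $|w(y)-w(p)|\le|y-p|-\delta$, so $z_p(y)\ge\delta|y-p|$. Taking $B$ large, we see that (4) holds for all $x\ne p$.

At $x=0$, (4) gives $|q|\le|Dw(0)|+C_n\sqrt{1-q^2}$. Hence there is $\kappa<1$ with $|w(p)-w(0)|\le\kappa|p|$ for all $p$.

At an arbitrary $x$, choose $e$ with $e\cdot Dw(x)=|Dw(x)|$ and let $s\to\infty$. Then $\limsup q\le\kappa$, so
$$|Dw(x)|\le\kappa+C_n\sqrt{1-|Dw(x)|^2}.\tag{5}$$
Thus $\sup|Dw|<1$. Now (R), with $k=1$ and $r\to\infty$, gives $D^2w=0$.

(b) Fix $\kappa\in(|a|,1)$, and $\delta\in(0,1)$ with $(1-\kappa^2)(1-\delta)^2\ge2\delta^2$. For large $|x|$ take $r=|x|/2$, $B=B_r(x)$, $s=\delta r$, and $e$ as above. The chords from $p$ to $x$ and from $p$ to $\partial B$ have length at least $\delta r$. Their slopes are therefore at most $|a|+o(1)\le\kappa$ in absolute value. On $\partial B$ this gives
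$$z_p\ge(1-\kappa^2)(1-\delta)^2r^2\ge2\delta^2r^2\ge2z_p(x).$$
So (4) applies and again yields (5). ∎

## 4. The energy inequality

We first fill the hole. For a long chord, a detour around the hole costs almost no length, while the condition $|Du|<1$ saves a fixed amount.

**Lemma 6.** *Let $u$ be smooth with $|Du|<1$ outside a compact set. Then $u$ agrees near infinity with a function $\tilde u\in C^\infty(\mathbb R^n)$ satisfying $|D\tilde u|<1$.*

*Proof.* By scaling, assume that the compact set lies in $B_1$. Put $\theta=1-\max_{2\le|x|\le4}|Du|>0$. We claim that for large $R$ the restriction of $u$ to $\partial B_R$ has a Lipschitz constant $\mu<1$.

Let $x,y\in\partial B_R$ and $l=|x-y|$. If $[x,y]$ misses $B_1$, then $|u(x)-u(y)|\le l\max_{\overline B_R\setminus B_1}|Du|$.

Otherwise $l>2\sqrt{R^2-1}$, and the midpoint of $[x,y]$ is $te$, where $0\le t<1$ and $e$ is a unit vector orthogonal to $x-y$. For large $R$ the broken line from $x$ to $3e$ to $y$ misses $B_1$. Its length is at most $\sqrt{l^2+36}\le l+18/l$. A piece of length 2 lies in $B_1(3e)$, where $|Du|\le1-\theta$. So for large $R$,
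$$|u(x)-u(y)|\le l+\frac{18}{l}-2\theta\le l-\theta\le\Big(1-\frac\theta{2R}\Big)l .$$
This proves the claim.

Put $\hat u(x)=\min_{y\in\partial B_R}(u(y)+\mu|x-y|)$ in $B_R$, and $\hat u=u$ elsewhere. On $B_{R+3}$ this function has a Lipschitz constant $\mu'<1$. Let $\hat u_\varepsilon$ be its mollification at scale $\varepsilon$. Choose $\zeta\in C_c^\infty(B_{R+2})$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{R+1}$. Then $\tilde u=\zeta\hat u_\varepsilon+(1-\zeta)\hat u$ is smooth. On $B_{R+2}$ it satisfies $|D\tilde u|\le\mu'+\varepsilon\max|D\zeta|$, which is less than 1 for small $\varepsilon$. ∎

**Proposition 7.** *Let $u\in C^\infty(\mathbb R^n)$ satisfy $|Du|<1$, and suppose that $H=\operatorname{div}V(Du)$ has compact support. Then there is $a$ with $|a|<1$ such that $\psi=u-a\cdot x$ satisfies*
$$\int_{B_r}|D\psi|^2\le\|H\|_{L^1}\operatorname*{osc}_{B_r}\psi\qquad\text{for all }r>0.\tag{6}$$

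*Proof.* Let $K$ be a closed ball containing the support of $H$. For large $j$, (E) gives a solution $w_j$ in $B_j$ with $w_j=u$ on $\partial B_j$. Put $\psi_j=u-w_j$.

*The limit of $w_j$ is a spacelike plane.* By comparison in $B_j\setminus K$, we have $|\psi_j|\le\max_K|\psi_j|$. So $\psi_j$ has a global maximum or minimum in $K$. Along a subsequence, $w_j-w_j(0)$ converges locally uniformly to a 1-Lipschitz function $w$ on $\mathbb R^n$, and $u-w$ has a global maximum or minimum at some $x_*\in K$.

If $w$ is a solution, it is affine by Corollary 5(a). If not, Lemma 3 gives a point $x_0$ and a unit vector $e$ with $w(x_0+te)=w(x_0)+t$ for all $t\in\mathbb R$. Then
$$t-|y-te|\le w(x_0+y)-w(x_0)\le|y+te|-t .$$
Both bounds tend to $e\cdot y$ as $t\to\infty$, so $w$ is again affine. In either case its gradient is $a=Du(x_*)$. Hence $|a|<1$.

*The inequality.* Fix $r<j$ and $\varepsilon>0$. Let $J$ be the interval $\psi_j(\overline B_r)$, and put
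$$\tau(t)=\int_0^t\mathbf 1_{J\setminus[-\varepsilon,\varepsilon]}(s)\,ds .$$
Then $\tau$ is nondecreasing, $|\tau|\le\operatorname{osc}_{B_r}\psi_j$, and $\tau(\psi_j)$ is Lipschitz with compact support in $B_j$. By (3),
$$\begin{aligned}\int_{B_r\cap\{|\psi_j|>\varepsilon\}}|D\psi_j|^2&\le\int_{B_j}\big(V(Du)-V(Dw_j)\big)\cdot D[\tau(\psi_j)]\\&=-\int_{B_j}H\,\tau(\psi_j)\le\|H\|_{L^1}\operatorname*{osc}_{B_r}\psi_j .\end{aligned}$$
Let $\varepsilon\to0$. Since $D\psi_j=0$ almost everywhere on $\{\psi_j=0\}$, we obtain (6) for $\psi_j$.

Both sides of (6) are unchanged by adding a constant, and $\psi_j+w_j(0)\to\psi$ uniformly on $B_r$. Lower semicontinuity of the Dirichlet integral gives (6) for $\psi$. ∎

## 5. Proof of Theorem 1

Let $\Gamma(r)=\log r$ if $n=2$, and $\Gamma(r)=-r^{2-n}$ if $n\ge3$. Then $\Delta\Gamma(|y|)=\sigma_n\delta_0$. We need one standard fact.

**Lemma 8.** *Let $\chi\in C^\infty(\mathbb R^n)$ satisfy $\chi=o(|y|)$ and $\Delta\chi=O_\infty(|y|^{-n-1-\delta})$ for some $\delta>0$. Then $\chi=c+d\,\Gamma(|y|)+O_\infty(|y|^{1-n})$ for some constants $c,d$.*

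*Proof.* Put $f=\Delta\chi/\sigma_n$, $d=\int f$, and $N=\Gamma(|\cdot|)*f$. Then
$$N(y)-d\,\Gamma(|y|)=\int\big(\Gamma(|y-\xi|)-\Gamma(|y|)\big)f(\xi)\,d\xi .$$
The region $|\xi|\le|y|/2$ contributes at most $C|y|^{1-n}\int|\xi||f|$. In the remaining region substitute $\xi=|y|\zeta$ and write $\omega=y/|y|$. Its contribution is at most
$$C|y|^{1-n-\delta}\int_{|\zeta|>1/2}\big|\Gamma(|\omega-\zeta|)-\Gamma(1)\big|\,|\zeta|^{-n-1-\delta}\,d\zeta\le C'|y|^{1-n-\delta}.$$
So $N=d\,\Gamma(|y|)+O(|y|^{1-n})$. The entire harmonic function $\chi-N$ is $o(|y|)$, hence constant. Interior estimates for Poisson's equation on $B_{|y|/2}(y)$ bound the derivatives of the remainder. ∎

Theorem 1 concerns only large $|x|$. By Lemma 6 we may therefore assume that $u$ is as in Proposition 7. Let $a$ and $\psi$ be given by that proposition.

**Step 1: uniform ellipticity.** Since $|D\psi|\le2$, we have $\operatorname{osc}_{B_r}\psi\le4r$. The functions $(\psi(rx)-\psi(0))/r$ are 2-Lipschitz on $B_1$ and vanish at $0$. By (6), their Dirichlet integrals are $O(r^{1-n})$. By Arzelà–Ascoli they tend uniformly to $0$ as $r\to\infty$. So $\psi=o(|x|)$, and Corollary 5(b) gives $\sup|Du|<1$.

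**Step 2: decay.** Apply (R) on $B_{|x|/2}(x)$, and then (6). For large $|x|$ and all $k\ge0$,
$$|D^{k+1}\psi(x)|\le C_k|x|^{-k-n/2}\Big(\operatorname*{osc}_{B_{2|x|}}\psi\Big)^{1/2}.\tag{7}$$
The bound $\operatorname{osc}_{B_r}\psi\le4r$ gives $D\psi=O(|x|^{-1/2})$, and hence $\operatorname{osc}_{B_r}\psi=O(r^{1/2})$. Using (7) again,
$$D\psi=O_\infty(|x|^{\beta-1}),\qquad\beta=\frac54-\frac n2 .$$
If $n=2$, then $\beta=1/4$, and integration gives $\psi=O(|x|^\beta)$. If $n\ge3$, then $\beta<0$. Summing oscillations over dyadic annuli shows that $\psi$ equals a constant plus $O(|x|^\beta)$, and we subtract this constant from $u$. In all dimensions we now have
$$\psi=O_\infty(|x|^\beta).$$

**Step 3: removing the quadratic terms.** Write $h_a=a\cdot Dh$ and $Lh=\Delta h+\gamma^2h_{aa}$. In the coordinates $y=(I-a\otimes a)^{1/2}x$ we have
$$L=\Delta_y,\qquad |y|=\rho(x),\qquad dx=\gamma\,dy .$$
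Near infinity the equation reads $(1-|Du|^2)\Delta u+D^2u(Du,Du)=0$. Substituting $Du=a+D\psi$ gives
$$\gamma^{-2}L\psi=2\psi_a\Delta\psi-2D\psi\cdot D\psi_a+Q,\qquad Q=|D\psi|^2\Delta\psi-D^2\psi(D\psi,D\psi).$$
In particular $L\psi=O_\infty(|x|^{2\beta-3})$. The product rule gives
$$L(\psi\psi_a)=\psi_aL\psi+\psi\,(L\psi)_a+2D\psi\cdot D\psi_a+2\gamma^2\psi_a\psi_{aa}.$$
Set $\chi=\psi+\gamma^2\psi\psi_a$. Adding the two identities, we find
$$\gamma^{-2}L\chi=3\psi_aL\psi+\psi\,(L\psi)_a+Q=O_\infty(|x|^{3\beta-4}).$$
For every $n\ge2$ we have $3\beta-4\le-n-\frac54$. Also $\chi=O_\infty(|x|^\beta)$. Lemma 8, applied in the coordinates $y$, yields
$$\chi=c+d\,\Gamma(\rho)+O_\infty(|x|^{1-n}).\tag{8}$$

**Step 4: returning to $\psi$.** Since $\chi-\psi=O_\infty(|x|^{2\beta-1})$, we have
$$\chi\chi_a-\psi\psi_a=\tfrac12\big((\chi-\psi)(\chi+\psi)\big)_a=O_\infty(|x|^{3\beta-2}).$$
As $3\beta-2<1-n$, it follows that
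$$\psi=\chi-\gamma^2\chi\chi_a+O_\infty(|x|^{1-n}).\tag{9}$$

If $n\ge3$, then $\chi_a=O_\infty(|x|^{1-n})$ by (8). So the term $\chi\chi_a$ belongs to the remainder, and we obtain (2).

If $n=2$, then $\gamma^2(\log\rho)_a=(a\cdot x)/\rho^2$, and (8) gives
$$\gamma^2\chi\chi_a=d^2\,\frac{(a\cdot x)\log\rho}{\rho^2}+O_\infty(|x|^{-1}).$$
Since $\log\rho-\log|x|=O_\infty(1)$, equations (8) and (9) give (1).

**Step 5: the value of $d$.** By the expansions just proved,
$$V(Du)=V(a)+d\,DV(a)\,D[\Gamma(\rho)]+o(|x|^{1-n}).$$
The constant field $V(a)$ has zero flux through $\partial B_r$. Since $DV(a)=\gamma(I+\gamma^2a\otimes a)$ and $dx=\gamma\,dy$,
$$\operatorname{div}\big(DV(a)\,D[\Gamma(\rho)]\big)=\gamma\,L[\Gamma(\rho)]=\gamma^2\sigma_n\delta_0 .$$
Taking the flux through $\partial B_r$ and letting $r\to\infty$ gives $\operatorname{Res}[u]=\gamma^2d$. This completes the proof of Theorem 1. ∎

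## 6. Proof of Theorem 2

Let $\Omega=\mathbb R^n\setminus A$, and let $f$ be spacelike in $\Omega$ with boundary values $g$. After a translation, which only changes the prescribed $c$, and a rotation, we may assume that $0\in A$ and $a=\alpha e_n$ with $\alpha=|a|$.

**Barriers.** Apply a Lorentz boost to the catenoid. That is, define $W_\lambda$ by
$$x=\big(y',\,\gamma(y_n+\alpha b_\lambda(|y|))\big),\qquad W_\lambda(x)=\gamma\big(\alpha y_n+b_\lambda(|y|)\big).$$
Since $\alpha<1$, the map $y\mapsto x$ is a bi-Lipschitz bijection of $\mathbb R^n$ fixing $0$, and a diffeomorphism away from $0$. Boosts are Lorentz isometries, so $W_\lambda$ is a solution in $\mathbb R^n\setminus\{0\}$. Moreover,
$$|W_\lambda(x)|\le|x|,\qquad W_\lambda(x)=a\cdot x+\gamma^{-1}b_\lambda(|y|).$$

If $n=2$, then $b_\lambda(r)=\lambda\log r+O(1)$. Put $U=W_{\gamma d}$ and $U^\pm=U\pm C$, with $C$ large.

If $n\ge3$, then $m_\lambda=\gamma^{-1}b_\lambda(\infty)$ is finite and tends to $\infty$ with $\lambda$. Put $U=a\cdot x+c$ and $U^\pm=W_{\mp\lambda}\pm m_\lambda+c$, with $\lambda$ large.

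In both cases $U$ and $U^\pm$ are solutions in $\Omega$ with the prescribed behaviour at infinity. They satisfy $U^-\le U\le U^+$ in $\Omega$, and $U^-\le g\le U^+$ on $\partial A$.

**Gluing the data.** Choose $r$ with $A\subset B_r$, and let $\pi$ be the nearest point projection onto $\overline B_r$. The function $f\circ\pi$ is bounded on $\Omega$, because $|f|\le\sup|g|+\operatorname{dist}(\cdot,A)$. At points with $|x|>r$ its local Lipschitz constant is at most $r/|x|$.

Fix $\kappa\in(\alpha,1)$ and $r'>r/(1-\kappa)$, and put
$$f^\pm=f\circ\pi\pm\kappa\,(|x|-r')_+ .$$
These functions equal $f$ in $\Omega\cap\overline B_r$ and have local Lipschitz constant less than 1 outside $\overline B_r$. So they are spacelike. Hence $\max\{f^-,\min\{U,f^+\}\}$ is spacelike in $\Omega$. It equals $f$ near $A$, and it equals $U$ near infinity because $\kappa>\alpha$.

**Existence.** For large $j$, (E) now gives a solution $u_j$ in $B_j\setminus A$ with boundary values $g$ on $\partial A$ and $U$ on $\partial B_j$. We have
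$$U^-\le u_j\le U^+,\qquad|u_j-f|\le2\operatorname{dist}(\cdot,A).$$
The first bound is the comparison principle. The second is obtained by following the segment to a nearest point of $A$.

A subsequence converges locally uniformly in $\Omega$ to a function $u$ satisfying the same bounds. Thus $u$ has boundary values $g$ and the prescribed behaviour at infinity.

Suppose that $u$ is affine with slope $\pm1$ on a component of $\ell\cap\Omega$, for some line $\ell$. This component is bounded, since $u=a\cdot x+o(|x|)$ with $|a|<1$. Its endpoints $x_0,x_1\in\partial A$ then satisfy $|g(x_0)-g(x_1)|=|x_0-x_1|$. This is impossible, because $f$ is spacelike along the component and has the same limits at its ends. By Lemma 3, $u$ is a solution.

**Uniqueness.** Let $u,u'$ be two solutions with the given data, and let $h=(u-u'-\varepsilon)_+$ with $\varepsilon>0$. Since $|u-u'|\le2\operatorname{dist}(\cdot,A)$, the function $h$ vanishes near $A$. Extend it by zero over $A$. By (3), for large $R$,
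$$\int_{B_R}|Dh|^2\le\int_{\partial B_R}h\,|V(Du)-V(Du')|.$$
If $n\ge3$, then $h=0$ near infinity. If $n=2$, then $h$ is bounded, and $u,u'$ have the same $a$ and $d$ in (1), so $V(Du)-V(Du')=O(|x|^{-2})$. In both cases the right side tends to $0$ as $R\to\infty$.

Thus $h$ is constant on $\mathbb R^n$, and it is zero because it vanishes on $A$. Letting $\varepsilon\to0$ gives $u\le u'$. By symmetry, $u=u'$. ∎
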